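\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\vph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Yext}{Y_{\rm ext}}

\begin{document}

\title[Pluricanonical positivity from H\"ormander's estimate]
{Positivity of pluricanonical direct images from H\"ormander's estimate}
\author{Claude}
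\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P\u aun and Takayama on the positivity of the relative $m$-th Bergman kernel metric and of the Narasimhan--Simha metric. The only $L^2$ theorem used is H\"ormander's. The proof needs no Ohsawa--Takegoshi theorem, no curvature formula for direct images and no semi-stable reduction. The invariance of plurigenera, which earlier proofs quote, is obtained along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a simple proof of the following result of P\u aun and Takayama \cite[Theorem 1.1]{PT}.

\begin{mainthm}\label{MT}
Let $f:X\to Y$ be a surjective projective morphism with connected fibers between complex manifolds, and let $Y_0$ be its set of regular values. Let $L$ be a line bundle on $X$ carrying a continuous metric $h=e^{-\vph}$ of semi-positive curvature. Fix an integer $m\ge1$ such that $\CE:=f_\star(mK_{X/Y}+L)\neq0$.

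{\rm (1)} There is a singular Hermitian metric of semi-positive curvature on $mK_{X/Y}+L$ which equals $B_m^{-1}$ on every fiber over $Y_0$. Hence this bundle is pseudo-effective when $X$ is compact.

{\rm (2)} Over $Y_0$ the sheaf $\CE$ is locally free with fibers $H^0(X_y,mK_{X_y}+L)$, and the forms $g_{m,y}$ are finite, positive definite and continuous in $y$. They extend to a Griffiths semi-positive singular Hermitian metric on $\CE$. When $Y$ is projective, $\CE$ is weakly positive in Nakayama's sense at each point of $Y_0$.
\end{mainthm}

The metrics in the statement are defined as follows. For $y\in Y_0$, $x\in X_y$ and $u\in H^0(X_y,mK_{X_y}+L)$, put
$$
I_y(u)=\int_{X_y}|u|^{2/m}e^{-\vph/m},\qquad
B_m(x)=\sup\{|u(x)|^2;\ I_y(u)\le1\},
$$
$$
g_{m,y}(u,u)=\int_{X_y}|u|^2B_m^{-(m-1)/m}e^{-\vph/m}.
$$
Then $B_m$ is the $m$-th Bergman kernel metric and $g_{m,y}$ is the Narasimhan--Simha form. With the conventions $0\cdot\infty=0$ and $B_m^0=1$, the formulas also make sense for singular $h$, and we treat that case at the same time. Let $\Yext$ be the Zariski open set of those $y\in Y_0$ where $h^0(X_y,mK_{X_y}+L)$ is the rank of $\CE$.

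\begin{mainthm}\label{ST}
In the situation of Theorem \ref{MT}, allow $h$ to be any singular metric of semi-positive curvature.

{\rm (1)} If $B_m\not\equiv0$ on $f^{-1}(\Yext)$, then $B_m^{-1}$ extends from this set to a singular Hermitian metric of semi-positive curvature on $mK_{X/Y}+L$.

{\rm (2)} If $g_{m,y}$ is finite for some $y\in\Yext$, then $g_m$ extends from $\Yext$ to a Griffiths semi-positive singular Hermitian metric on $\CE$. When $Y$ is projective, $\CE$ is weakly positive at every such $y$.
\end{mainthm}

This contains the general statements \cite[3.3.5, 4.2.7, 5.1.2]{PT}; see \ref{compare}.

\medskip

The proof in \cite{PT} builds on the positivity theorems of Berndtsson \cite{B06}, \cite{B09} and Berndtsson--P\u aun \cite{BP08}. It crosses the singular fibers by an $L^{2/m}$ version of the Ohsawa--Takegoshi theorem and by semi-stable reduction. Hacon, Popa and Schnell \cite{HPS} simplified it by using throughout the sharp extension theorem of B\l ocki \cite{Bl} and Guan--Zhou \cite{GZ}, whose disc case now has a very short proof \cite{Ch}. Deng, Wang, Zhang and Zhou \cite{DWZZ1} use instead the non-sharp theorem on fiber powers of $f$. To reach every point of $Y_0$, each of these routes also needs Siu's invariance of plurigenera \cite{Siu}, \cite{P07}.

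None of these theorems is assumed here. They are replaced by four short arguments.

\smallskip
\noindent (i) H\"ormander's estimate, applied with the standard mollifier $\rho$ of the base as a weight, says that $\int\kappa\,\rho_{t\bar t}\ge0$, where $\kappa$ is the squared norm of a functional on the fibers. So $\kappa$ is subharmonic (\ref{subh}).

\smallskip
\noindent (ii) The mean value inequality for $\kappa$ on a circle produces sections by Hahn--Banach. With H\"older's inequality, this takes us from $m=1$ to any $m$ (\ref{finsler}).

\smallskip
\noindent (iii) The bound for $B_m$ near the singular fibers is the mean value inequality on the fiber itself. Its constant is the same for all complex submanifolds of a ball, and the vanishing of the Jacobian of $f$ only helps (\ref{bound}).

\smallskip
\noindent (iv) Multiple fibers are handled by a sum over roots of unity (\ref{across}).

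\smallskip
\noindent The invariance of plurigenera then follows from an induction in which no constants have to be tracked (\ref{siu}). A reader who accepts Siu's theorem, as the earlier proofs do, can skip that subsection.

\medskip

Several ideas are borrowed. The statement of \ref{subh}, and the Stein exhaustion in its proof, go back to \cite{B06}, \cite{BP08}. That H\"ormander's estimate forces positivity is the theme of \cite{B98} and \cite{DNWZ}. The works closest to (i) are those of Liu \cite{Liu} and Matsumura \cite{Ma}, and our inequality \eqref{key} is an instance of the dual estimate used there. In \cite{Ma} that estimate is followed by a regularization of the metric, the Bochner formula and a localization; our choice of weight makes these steps unnecessary.

The duality in (ii) is classical for Hardy spaces, and dual norms were applied to extension problems in \cite{BL}. The H\"older fixed point argument comes from \cite{BP10}, \cite{PT}, \cite{HPS}, and the final use of Jensen's inequality from \cite{GZ}. Positivity of the $L^{2/m}$ Finsler metric appears in \cite{DWZZ2}. Argument (iv) is a variant of Fujita's estimate \cite[1.11]{Ft}. The induction in \ref{siu} is P\u aun's tower \cite{P07}, the limit there is taken as in \cite[4.3.3]{PT}, and Tsuji \cite{Ts} had already related plurigenera to the variation of Bergman kernels. The proof of \ref{wp} is the usual one (cf.\ \cite[\S2.5]{PT}, \cite{P16}).

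\medskip

The paper is arranged as follows. In \S\ref{S2} we state the quoted results and discuss singular metrics. Direct images of adjoint type are treated in \S\ref{S3}, the bundle $mK_{X/Y}+L$ in \S\ref{S4}, and its direct image in \S\ref{S5}.

\section{Singular Hermitian metrics and weak positivity}\label{S2}

\subsection{Preliminaries}

The manifolds $X$ and $Y$ are connected, $d=\dim Y$ and $n=\dim X-d$. A metric $e^{-\vph}$ on a line bundle is referred to by its \emph{weight} $\vph$. Plurisubharmonic (psh) functions are allowed to be $\equiv-\infty$, and a metric has semi-positive curvature if its weight is psh and $\not\equiv-\infty$. We quote three classical results.

\begin{thm}[H\"ormander's estimate; see {\cite[4.1, 5.1]{D82}}]\label{H}
Let $G$ be a line bundle on a Stein manifold $Z$, with a locally integrable psh weight $\Phi$. Let $\beta$ be a smooth $(1,0)$-form with $i\beta\wedge\bar\beta\le i\partial\rdb\Phi$. Let $s$ be a measurable section of $K_Z+G$ such that $\int_Z|s|^2e^{-\Phi}<\infty$ and $\rdb(\bar\beta\wedge s)=0$. Then $\rdb U=\bar\beta\wedge s$ has a solution with $\int_Z|U|^2e^{-\Phi}\le\int_Z|s|^2e^{-\Phi}$.
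\end{thm}

\begin{lem}[{\cite[4.4.5]{Ho}}]\label{Sk}
If $\phi$ is psh and $\phi(x)>-\infty$, then $e^{-\phi}$ is integrable near $x$.
\end{lem}

\begin{lem}[Mean value inequality]\label{MV}
Let $V$ be a closed $n$-dimensional complex submanifold of a Euclidean ball of radius $R$, passing through its center $x$. For $u\in\CO(V)$ and $p>0$,
$$
|u(x)|^p\le\frac{n!}{\pi^nR^{2n}}\int_V|u|^p\,d{\rm vol}.
$$
\end{lem}

\noindent For $u=1$ this is Lelong's volume bound. In general it is the mean value inequality on minimal submanifolds \cite[Ch.~1, \S3]{CM}, applied to the subharmonic functions $(|u|^2+\ep)^{p/2}$.

We also use freely the theorems of Cartan, Remmert and Grauert on Stein manifolds and proper maps, and the following standard facts. A psh function extends uniquely across a proper analytic subset if it is locally bounded above there, or if the subset has codimension $\ge2$. Holomorphic functions in $L^2$ extend across proper analytic subsets. On a Stein manifold, every psh function is a decreasing limit of smooth ones \cite{FN}.

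\subsection{Metrics on torsion free sheaves}

Let $\CE$ be a torsion free coherent sheaf of rank $r>0$ on $Y$. Let $Y_1$ be the set where it is locally free, and $E$ the corresponding vector bundle on $Y_1$. The complement of $Y_1$ has codimension $\ge2$.

\begin{dfn}
A \emph{singular Hermitian metric} on $\CE$ is a measurable family $g$ of Hermitian forms on $E$, finite and positive definite almost everywhere. It is \emph{Griffiths semi-positive} if $\log|\xi|^2_{g^\star}$ is psh for each local holomorphic section $\xi$ of $E^\star$.
\end{dfn}

\begin{lem}\label{herm}
Let $\phi$ be a psh function on the total space of $E^\star$. Suppose that $e^\phi$ is a Hermitian form on almost every fiber, and a positive definite one on at least one fiber. Then $e^\phi=|\cdot|^2_{g^\star}$ for a Griffiths semi-positive singular Hermitian metric $g$ on $\CE$.
\end{lem}

\begin{proof}
We regularize as in \cite{BP08}. In a local trivialization, convolve $e^{\phi(y,\xi)}$ in $y$ with a radial mollifier of radius $\ep$, and add $\ep|\xi|^2$. We get smooth Hermitian metrics which decrease to $e^\phi$ as $\ep\downarrow0$. So $e^\phi$ is a Hermitian form $g^\star$ on every fiber. The smooth metrics are psh on the total space, hence Griffiths semi-negative, so their log-determinants are psh. Thus $\log\det g^\star$ is psh. It is finite at one point of the connected set $Y_1$, hence almost everywhere.
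\end{proof}

\subsection{From Griffiths semi-positivity to weak positivity}

Let $Y$ be projective and $A$ ample, and write $\widehat S^k\CE$ for the double dual of $S^k\CE$. Following \cite[V.3.20]{N}, $\CE$ is \emph{weakly positive at $y$} if for each integer $a>0$ there is $b>0$ such that global sections generate $\widehat S^{ab}\CE\otimes\CO(bA)$ at $y$.

\begin{prop}\label{wp}
In the situation of {\rm\ref{herm}}, with $Y$ projective, $\CE$ is weakly positive at each $y\in Y_1$ where $g^\star$ is positive definite.
\end{prop}

\begin{proof}
Let $\pi:Z\to Y_1$ be the quasi-projective manifold of lines in $E^\star$. Then $\phi$ defines a psh weight on $\CO(1)$, finite along $Z_y$. Take coordinates $t$ centered at $y$. For $b$ large, $M=bA-K_Y-\det\CE$ has a weight $\tau$ whose curvature dominates a K\"ahler form, which is smooth off $y$ and equals $d\log|t|^2+O(1)$ near $y$. For any $k>0$ we have
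$$
\CO(k)+\pi^\star(bA)=K_Z+G,\qquad G=\CO(k+r)+\pi^\star M,
$$
and we give $G$ the weight $\Phi=(k+r)\phi+\pi^\star\tau$. By \ref{Sk}, $e^{-(k+r)\phi}$ is locally integrable over a neighborhood $W$ of $y$.

Let $s$ be a section of $S^kE\otimes\CO(bA)$ near $y$. Let $\chi$ be a cut-off function equal to $1$ near $y$, with small support in $W$. Apply \ref{H} on a dense affine open subset of $Z$, with $\beta$ a small multiple of $\pi^\star\partial\chi$. It solves $\rdb U=\rdb(\chi s)$ with $\int|U|^2e^{-\Phi}<\infty$. The section $\chi s-U$ is locally $L^2$, hence holomorphic, on all of $Z$. Near $Z_y$, the section $U$ is holomorphic and $|U|^2|t|^{-2d}$ is integrable, so $U=0$ on $Z_y$.

Thus $s(y)$ is the value of a section over $Y_1$, which extends to $\widehat S^k\CE\otimes\CO(bA)$ by reflexivity. Take $k=ab$.
\end{proof}

\section{Direct images of adjoint type}\label{S3}

\subsection{The dual $L^{2/m}$ norm}

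\begin{setup}\label{setup}
Let $f$ be as in \ref{MT}, let $\vph$ be any psh weight on $L$, and let $\CE=f_\star(mK_{X/Y}+L)$ have rank $r$. For $y\in Y_0$, let $E_y\subset H^0(X_y,mK_{X_y}+L)$ be the space of sections that extend to a neighborhood of $X_y$. These spaces are the fibers of the vector bundle $E$ defined by $\CE$ in two situations.

(a) \emph{Over $\Yext$.} Here $E_y$ is the whole space of sections, by Grauert's theorem.

(b) \emph{When $Y$ is a disc and $f$ is smooth.} Here $\CE$ is free, and a section vanishing on $X_a$ is divisible by $t-a$. Outside a discrete set, $E_t$ is the whole space of sections.

In both situations we put
$$
N(\xi)=\sup\{|\xi(u)|;\ u\in E_y,\ I_y(u)\le1\},\qquad\xi\in E_y^\star.
$$
By Fatou's lemma $I$ is lower semi-continuous on $E$. It is homogeneous and positive off the zero section, so $\{I\le1\}$ is proper over the base. Hence \emph{$N$ is finite and upper semi-continuous on $E^\star$.} Restricting $f$ to a disc in $\Yext$ turns (a) into (b), without changing $E_y$ or $N$.
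\qed
\end{setup}

For the rest of this section $m=1$.

\subsection{Smooth families over a disc}

We work in situation (b). Let $\gamma_1,\dots,\gamma_p$ be holomorphic sections of $f$. Trivialize $K_{X/Y}+L$ along them, take holomorphic functions $a_i(t)$, and set
$$
\xi_t(u)=\sum_i a_i(t)\,u(\gamma_i(t)),\qquad
\kappa(t)=\sup\{|\xi_t(u)|^2;\ I_t(u)\le1\}.
$$
Here $u$ runs over \emph{all} of $H^0(X_t,K_{X_t}+L)$.

\begin{thm}\label{subh}
The function $\kappa$ is subharmonic.
\end{thm}

\begin{proof}
(1) \emph{Reduction to a statement about distributions.}
We may assume $\vph\not\equiv-\infty$ and work near $t=0$. Write $K_X$ and $L$ as differences of relatively very ample bundles. Remove from $X$ the zeros of one section of each of these, chosen not to vanish at the points $\gamma_i(0)$. After shrinking the disc, we obtain a Stein Zariski open set $\Omega$ which contains the $\gamma_i$ and on which $K_X$ and $L$ are trivial.

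Take smooth psh functions $\vph_j\downarrow\vph$ on $\Omega$ and Stein open sets $\Omega_j\Subset\Omega$ increasing to $\Omega$. From now on $t$ stays in a smaller disc, over which the $\gamma_i$ lie in a compact subset of $\Omega_1$. Let $\CH_{j,t}$ be the Hilbert space of holomorphic sections on $\Omega_j\cap X_t$ with $\|u\|^2=\int|u|^2e^{-\vph_j}<\infty$. Let $\kappa_j(t)$ be the squared norm of $\xi_t$ on it.

The function $\kappa_j$ is bounded, by the usual mean value inequality. Montel's theorem and Fatou's lemma, applied to extremal sections, show that $\kappa_j$ is upper semi-continuous and that $\kappa_j\downarrow\kappa$. For the latter, note that a section on $\Omega\cap X_t$ with $\int|u|^2e^{-\vph}\le1$ extends to $X_t$. In particular $\kappa$ is upper semi-continuous. Moreover
\begin{equation}\label{liminf}
\kappa(a)\le\liminf_{t\to a}\kappa_j(t).
\end{equation}
Indeed, if $I_a(u)\le1$, extend $u$ from $\Omega\cap X_a$ to a holomorphic $\tilde u$ on the Stein manifold $\Omega$. Then $\xi_t(\tilde u)\to\xi_a(u)$. As $\Omega_j\Subset\Omega$ and $\vph_j\ge\vph$ is continuous, the norm of $\tilde u$ in $\CH_{j,t}$ has upper limit at most $1$.

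We show in (2) that $\kappa_j$ is subharmonic as a distribution. Its mean over a disc centered at $a$ then increases with the radius, so it is at least $\kappa(a)$ by \eqref{liminf}. Letting $j\to\infty$ gives the mean value inequality for $\kappa$.

\smallskip
(2) \emph{The main step.}
On a small disc $D=\{|t-a|<\ep\}$ put
$$
\psi=\frac1{1-|t-a|^2/\ep^2},\qquad\rho=e^{-\psi},\qquad
M=\int_D\psi_{t\bar t}\,\kappa_j\,\rho<\infty.
$$
So $\rho$ is the standard mollifier, up to a constant, and $\psi_{t\bar t}>0$.

Let $k_t\in\CH_{j,t}$ represent $\xi_t$, so that $\xi_t(k_t)=\|k_t\|^2=\kappa_j(t)$. The function $k(x)=k_{f(x)}(x)$ is locally bounded and measurable. Indeed, by polarization it is a linear combination of the four functions $\|\xi_{f(x)}+c\ev_x\|^2$ with $c^4=1$, where $\ev_x$ is evaluation at $x$. These are locally bounded and upper semi-continuous, as in (1).

Since $k$ is holomorphic on the fibers, the form $\psi_{t\bar t}\,k\,d\bar t$ is $\rdb$-closed. Apply \ref{H} on $\Omega_j\cap f^{-1}(D)$ with $\Phi=\vph_j+\psi$ and $\beta=\psi_{t\bar t}^{1/2}dt$. We obtain $U$ with
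$$
\rdb U=\psi_{t\bar t}\,k\,d\bar t,\qquad\int_D\|U_t\|^2\rho\le M.
$$
The restriction $U_t$ of $U$ to the fiber is holomorphic for almost every $t$. The function $v(t)=\xi_t(U_t)$ satisfies
$$
|v|^2\le\kappa_j\|U_t\|^2,\qquad
v_{\bar t}=\psi_{t\bar t}\,\xi_t(k_t)=\psi_{t\bar t}\,\kappa_j .
$$
To justify the second formula, take coordinates $(t,w)$ with $\gamma_i=\{w=0\}$. On functions holomorphic in $w$, evaluation at $w=0$ is integration against a radial test function of $w$, and this commutes with $\partial/\partial\bar t$.

Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{key}
M=\int_Dv_{\bar t}\,\rho=\int_Dv\,\psi_{\bar t}\,\rho
\le M^{1/2}\Big(\int_D|\psi_t|^2\kappa_j\,\rho\Big)^{1/2}.
\end{equation}
There is no boundary term, because $\int|v|^2\rho<\infty$ and the usual cut-off functions $\chi_\nu\uparrow1$ of $D$ satisfy $\int|d\chi_\nu|^2\rho\to0$. Since $\rho_{t\bar t}=(|\psi_t|^2-\psi_{t\bar t})\rho$, we conclude from \eqref{key} that
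$$
\int_D\kappa_j\,\rho_{t\bar t}\ge0.
$$
This holds for all $a$ and $\ep$. So every mollification of $\kappa_j$ is subharmonic, as required.
\end{proof}

\begin{cor}\label{adj}
In situation {\rm(b)} with $m=1$:

{\rm(1)} Every $u\in H^0(X_a,K_{X_a}+L)$ with $I_a(u)<\infty$ lies in $E_a$, and so extends to $X$.

{\rm(2)} $N(\xi)^2$ is subharmonic for every holomorphic section $\xi$ of $E^\star$.
\end{cor}

\begin{proof}
Choose sections $\gamma_1,\dots,\gamma_r$ of $f$ near $a$ such that the $\ev_{\gamma_i}$ form a frame of $E^\star$.

(1) Let $s\in E_a$ agree with $u$ at the points $\gamma_i(a)$. Given $x\in X_a$, take a local section $\gamma$ of $f$ through $x$. Choose holomorphic $a_i$ such that $\xi=\ev_\gamma-\sum a_i\ev_{\gamma_i}$ vanishes on $E$. The corresponding $\kappa$ vanishes outside a discrete set, so $\kappa(a)=0$ by \ref{subh}. Hence $(u-s)(x)=\xi_a(u-s)=0$, and $u=s$.

(2) Write $\xi=\sum a_i\ev_{\gamma_i}$. By (1) we have $N(\xi)^2=\kappa$.
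\end{proof}

\subsection{Extension across the singular fibers}

Now $Y$ is arbitrary, and $\Delta=Y\setminus\Yext$.

\begin{prop}\label{across}
For $m=1$ and any local section $\xi$ of $\CE^\star$, the function $N(\xi)^2$ extends across $\Delta$ as a psh function. In particular it is locally bounded.
\end{prop}

\begin{proof}
It is psh on $\Yext$, by \ref{setup} and \ref{adj}(2). So we may discard analytic subsets of $Y$ of codimension $\ge2$.

(1) We may thus assume that $\CE$ is locally free, that $\Delta$ is a smooth hypersurface, and that all fibers have dimension $n$. Let $D$ be the reduced divisor $f^{-1}(\Delta)$. Let $S\subset D$ be the analytic set where $D$ is singular or $D\to\Delta$ is not a submersion. Each component of $D$ has image of dimension $d-1$, so $\dim S\le n+d-2$. Therefore the points $y$ with $\dim(S\cap X_y)=n$ form an analytic set of codimension $\ge2$, which we discard too.

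Fix $y\in\Delta$ and a small polydisc $W$ centered at $y$, with coordinates $t=(t_1,t')$ such that $\Delta=\{t_1=0\}$. Trivialize $K_Y$ by $dt$. On each component of $X_y$ choose a point $x_j\notin S$. Around $x_j$ there is a polydisc chart $(z,t',w)$, mapping onto $W$, in which $t_1=z^b$ for some $b=b_j\ge1$. We may assume that $|z|<1$ and $\vph\le0$ there.

(2) In such a chart, a section $s$ of $\CE$ has a unique expansion
$$
s=\sum_{k=0}^{b-1}z^ka_k(s;t,w)\,dz\wedge dt'\wedge dw
$$
with holomorphic coefficients, and $f^\star dt=bz^{b-1}dz\wedge dt'$. For $t_1\ne0$, the fiber $X_t$ meets the chart in the $b$ sheets $z^b=t_1$. In the sum over these sheets the cross terms cancel, so that
$$
I_t(s)\ \ge\ \frac1b\sum_{k=0}^{b-1}|t_1|^{2(k+1-b)/b}\int|a_k(s;t,w)\,dw|^2
\ \ge\ \frac1b\sum_{k=0}^{b-1}\int|a_k(s;t,w)\,dw|^2 .
$$
For fixed $j,k,w$, the map $\lambda:s\mapsto a_k(s;\cdot,w)$ is a section of $\CE^\star$ over $W$. By the above and the mean value inequality in $w$, $N(\lambda)$ is bounded on $W\setminus\Delta$.

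(3) Let $s_1,\dots,s_r$ be a frame of $\CE$ on $W$. We claim that for some $r$ of these functionals, $\det(\lambda_l(s_i))\not\equiv0$ on $\Delta\cap W$. Otherwise, linear algebra over the integral domain $\CO(\Delta\cap W)$ gives a non-zero section $s=\sum c_i(t')s_i$ such that every $\lambda(s)$ vanishes on $\Delta$. Then $s/t_1$ is holomorphic near each $x_j$. A component of its polar divisor would map onto $\Delta\cap W$, so it would contain a component of $X_y$, and hence some $x_j$. Thus $s/t_1$ has no poles and is a section of $\CE$. This is absurd, as the $c_i$ do not depend on $t_1$.

Discard the zeros of this determinant in $\Delta\cap W$. Near the remaining points of $\Delta\cap W$, the section $\xi$ is a holomorphic combination of $\lambda_1,\dots,\lambda_r$. So $N(\xi)$ is bounded there, and $N(\xi)^2$ extends.
\end{proof}

\section{Relative pluricanonical bundles}\label{S4}

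\subsection{Log-plurisubharmonicity of the dual norm}

From now on $m\ge1$ is arbitrary.

\begin{thm}\label{finsler}
In both situations of {\rm\ref{setup}}, $\log N$ is psh on the total space of $E^\star$.
\end{thm}

\begin{proof}
We know that $N$ is upper semi-continuous, and it is a semi-norm on each fiber. By restricting to complex lines and rescaling, we are reduced to proving
\begin{equation}\label{mean}
\log|\xi_0(u)|\le\int_\BT\log N(\xi_t)
\end{equation}
in situation (b), over a neighborhood of the closed unit disc. Here $\xi$ is a holomorphic section of $E^\star$, $u\in E_0$ satisfies $I_0(u)\le1$, and $\int_\BT$ is the mean over the unit circle. We identify each $E_t$ with $\BC^r$ by a frame $s_1,\dots,s_r$.

Fix a continuous weight $\vph'\ge\vph$, not necessarily psh, and mark with a prime the objects defined with $\vph'$. (For Theorem \ref{MT} one can take $\vph'=\vph$.) Put
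$$
\mu=\inf\Big\{\int_\BT I'_t(U);\ U\text{ a $\BC^r$-valued polynomial},\ U(0)=u\Big\}<\infty.
$$
We claim that $\mu\le1$.

Given such a $U$ and $\ep>0$, set $P=|U|^2+\ep\sum|s_i|^2$, where $U$ is viewed as a section of $mK_{X/Y}+L$. Then $\frac{m-1}m\log P+\frac1m\vph$ is a psh weight on $(m-1)K_{X/Y}+L$. The associated $L^2$ form on $E_t$ is
$$
q_t(v)=\int_{X_t}|v|^2P^{-(m-1)/m}e^{-\vph/m},
$$
and $q_0(u)\le I_0(u)\le1$. The form $q'_t\le q_t$ is positive definite and continuous in $t$, because $|s_i|^2\le P/\ep$. By \ref{adj}(2), every polynomial section $\eta$ of $E^\star$ satisfies
$$
|\eta_0(u)|^2\le|\eta_0|^2_{q^\star}\le\int_\BT|\eta|^2_{q^\star}\le\int_\BT|\eta|^2_{q'^\star}.
$$
By the theorems of Hahn--Banach and Riesz, there is $V\in L^2(\BT,\BC^r)$ such that
$$
\int_\BT q'_t(V)\le1,\qquad\int_\BT\eta(V)=\eta_0(u)\quad\text{for all such }\eta.
$$
Taking monomials for $\eta$, we see that the Fourier series of $V$ has no negative terms and has constant term $u$. So its partial sums compete in the definition of $\mu$. They converge to $V$ in $L^2$, and H\"older's inequality gives
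$$
\mu\le\int_\BT I'_t(V)\le\Big(\int_\BT q'_t(V)\Big)^{1/m}
\Big(\int_\BT\int_{X_t}P^{1/m}e^{-\vph'/m}\Big)^{(m-1)/m}.
$$
Let $\ep\to0$ and take the infimum over $U$. We get $\mu\le\mu^{(m-1)/m}$, which proves the claim.

For any $U$ as above, $\xi(U)$ is holomorphic and $|\xi(U)|\le N'(\xi)\,I'(U)^{m/2}$. By Jensen's inequality,
$$
\log|\xi_0(u)|\le\int_\BT\log|\xi(U)|\le\int_\BT\log N'(\xi)+\frac m2\log\int_\BT I'_t(U).
$$
Since $\mu\le1$, this is \eqref{mean} with $N'$ in place of $N$. Finally let $\vph'\downarrow\vph$. The compact sets $\{I'_t\le1\}$ decrease to $\{I_t\le1\}$, so $N'\downarrow N$, and \eqref{mean} follows by monotone convergence.
\end{proof}

\subsection{A uniform bound for the $m$-th Bergman kernel}

Let $\Omega'\Subset\Omega$ be small concentric balls around any point of $X$, in coordinates $z$ defined near $\overline\Omega$. Choose coordinates $t$ on $Y$ and a frame of $L$, and trivialize $K_{X/Y}$ by $dz/dt$.

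\begin{lem}\label{bound}
There is a constant $C$, independent of $m$, $L$ and $\vph$, such that
$$
\log B_m\le Cm+\sup\nolimits_\Omega\vph\quad\text{on }\Omega'\cap f^{-1}(Y_0).
$$
\end{lem}

\begin{proof}
On a smooth fiber, the measure $|dz/dt|^2$ is a dimensional constant times $d{\rm vol}/|f^\star dt|^2$, the volume and the norm being Euclidean. Since $|f^\star dt|$ is bounded \emph{above} on $\Omega$, this measure is at least $c\,d{\rm vol}$, with $c>0$ independent of the fiber. For $x\in\Omega'\cap X_y$, Lemma \ref{MV} now gives
$$
|u(x)|^{2/m}\le C_1\int_{\Omega\cap X_y}|u|^{2/m}d{\rm vol}
\le C_1c^{-1}e^{\sup_\Omega\vph/m}\,I_y(u),
$$
where $C_1$ depends only on $n$ and the two radii.
\end{proof}

\begin{proof}[Proof of {\rm\ref{ST}(1)}]
Over $\Yext$ we have $B_m(x)=N(\ev_x)^2$, and in a local trivialization $x\mapsto\ev_x$ is a holomorphic map to $E^\star$. So $\log B_m$ is psh on $f^{-1}(\Yext)$ by \ref{finsler}. It extends to $X$ by \ref{bound}.
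\end{proof}

\subsection{A consequence: invariance of plurigenera}

\begin{cor}[Siu]\label{siu}
If $\vph$ is continuous, then $\Yext=Y_0$.
\end{cor}

\begin{proof}
Through any point of $Y_0$ passes a disc in $Y_0$ which meets $\Yext$. So it suffices to show, in situation (b), that every $u\in H^0(X_0,mK_{X_0}+L)$ with $I_0(u)=1$ extends. Write $K=K_{X/Y}$. After shrinking the disc, choose a line bundle $A$ such that each $pK+A$ with $0\le p<m$ is generated by finitely many sections $a_{p,i}$.

(1) \emph{The sections $u^ka_{p,i}$ of $G_{km+p}:=k(mK+L)+pK+A$ extend from $X_0$ to $X$.} We use induction on $j=km+p$, the case $j=0$ being trivial. Let $S_i$ be the extensions at level $j$. If $p<m-1$, then $G_{j+1}=K+G_j$, and we give $G_j$ the weight $\log\sum|S_i|^2$. If $p=m-1$, then $G_{j+1}=K+(G_j+L)$, and we add $\vph$ to this weight. In both cases the weight equals $k\log|u|^2+O(1)$ on $X_0$. So the sections at level $j+1$ have finite $L^2$ norm, and they extend by \ref{adj}(1).

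(2) Put $\vph_A=\log\sum|a_{0,i}|^2$. Let $\theta_k(x)=\log N(\ev_x)^2$, formed with $(km,\,kL+A,\,k\vph+\vph_A)$ in place of $(m,L,\vph)$. This is a psh weight on $G_{km}$ by \ref{finsler}. By \ref{bound}, the $\theta_k/k$ are locally bounded above, uniformly in $k$. The sections $u^ka_{0,i}$ extend, and their $L^{2/km}$ integrals are at most $I_0(u)=1$. Therefore $\theta_k\ge\log|u^ka_{0,i}|^2$ on $X_0$ for every $i$.

It follows that the upper regularization $\theta$ of $\limsup\theta_k/k$ is a psh weight on $mK+L$, with $\theta\ge\log|u|^2$ on $X_0$. Thus
$$
\int_{X_0}|u|^2e^{-\frac{m-1}m\theta-\frac1m\vph}\le I_0(u)<\infty,
$$
and $u$ extends by \ref{adj}(1).
\end{proof}

\section{Direct images of pluricanonical type}\label{S5}

\subsection{Singular metrics}

\begin{proof}[Proof of {\rm\ref{ST}(2)}]
The hypothesis implies $B_m\not\equiv0$. By \ref{ST}(1), $\frac{m-1}m\log B_m+\frac1m\vph$ extends to a psh weight on $F=(m-1)K_{X/Y}+L$ over $X$. Apply \ref{setup} to $K_{X/Y}+F$, with exponent $1$. The sheaf $\CE$ and the set $\Yext$ are unchanged, and $N$ is now the norm dual to $g_m$.

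By \ref{finsler}, $\log N^2$ is psh on $E^\star|_{\Yext}$. By \ref{across}, applied to local frames of $\CE^\star$, it is locally bounded above near each point of $E^\star|_{Y_1}$. So it extends there as a psh function, and \ref{herm} and \ref{wp} finish the proof.
\end{proof}

\begin{rem}\label{compare}
Part (1) of \ref{ST} is \cite[4.2.7]{PT}. The hypothesis of part (2) follows from that of \cite[3.3.5]{PT} by Fubini's theorem. Since $g_{m,y}(u,u)\le I_y(u)^m$, it also holds at each $y\in\Yext$ such that $e^{-\vph/m}$ is locally integrable on $X_y$.

In \cite[5.1.2]{PT} this integrability is assumed for one $y\in Y_0$ only, but it then holds for almost all nearby points. Indeed, over a small ball around $y$, a sufficiently ample bundle $A$ has a psh weight equal locally to $\vph/m$ plus a smooth function. Moreover $K_{X/Y}+A$ is generated by sections and has no higher cohomology on the fibers. By \ref{ST}(2) for $K_{X/Y}+A$, on almost every fiber all its sections are square integrable, which is the assertion.
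\qed
\end{rem}

\subsection{Continuous metrics}

\begin{proof}[Proof of {\rm\ref{MT}}]
By \ref{siu} we have $\Yext=Y_0$. So $\CE$ is locally free on $Y_0$, with fibers $H^0(X_y,mK_{X_y}+L)$. Let $s_1,\dots,s_r$ be a local frame there. Since $I$ is continuous, and positive off the zero section, the function
$$
B_m(x)=\max_{|c|=1}\frac{|\sum c_is_i(x)|^2}{I_{f(x)}(\sum c_is_i)^m}
$$
is continuous and locally comparable to $\sum|s_i|^2$. Hence the integrands $s_i\bar s_jB_m^{-(m-1)/m}e^{-\vph/m}$, taken to be $0$ on the common zeros of the frame, are continuous. Thus $g_m$ is finite, positive definite and continuous on $Y_0$. The hypotheses of \ref{ST} therefore hold at every point of $Y_0$, and that theorem gives the remaining assertions.
\end{proof}

\end{document}
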